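\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathsf E}
\newcommand{\TL}[1]{\mathsf{TL}[#1]}
\newcommand{\FO}{\mathrm{FO}[\prec]}
\newcommand{\CTLs}{\mathrm{CTL}^*}
\newcommand{\algs}{\mathscr A}

\title[Wreath product characterizations of tree logics]{A Short Proof of the Wreath Product Characterizations of Tree Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boja\'nczyk, Straubing and Walukiewicz characterized six logics on finite forests by iterated wreath products of forest algebras. The logics are EF, CTL, CTL$^*$, PDL, graded PDL, and first-order logic with the ancestor relation. We give a short proof of their theorem, including the description of the bases by identities. The only result we import is the classical characterization of first-order logic on words.
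\end{abstract}

\maketitle

\section{Introduction}

The usual logics for finite labeled trees define only regular languages, and a basic question about each of them is which regular languages it defines. Over words, the most useful answers are algebraic. The model is the theorem of Sch\"utzenberger~\cite{sch} and McNaughton and Papert~\cite{mp}, which matches first-order logic with aperiodic monoids. Temporal logic fits the same picture, with the wreath product accounting for the nesting of operators (Cohen, Perrin and Pin~\cite{cpp}).

For unranked trees, monoids are replaced by the \emph{forest algebras} of Boja\'nczyk and Walukiewicz~\cite{bw}. Boja\'nczyk, Straubing and Walukiewicz~\cite[Theorem~5.2]{bsw} gave, for each of six logics, an explicit class of forest algebras whose iterated wreath products recognize exactly the definable languages. Their theorem does not decide definability, but it is the starting point for later work on that problem by Straubing~\cite{str13} and by Hahn, Krebs and Straubing~\cite{hks}.

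Two steps of the original proof are hard. The first shows that a \emph{path algebra}, which is defined by identities, can only count paths up to a threshold. This takes a proposition and ten lemmas~\cite[Section~7.2]{bsw}, and we know of no other proof. The second translates first-order logic into temporal logic. It is imported from Moller and Rabinovich~\cite{mr}, who derive it from a composition theorem for trees. This paper proves the whole theorem (Theorem~\ref{thm:main}), with the following simplifications.

\begin{enumerate}
\item The result on path algebras follows from one observation. Below a fixed context $v$, every context either acts additively or makes the ideal $vV$ smaller (Lemma~\ref{lem:heavy}). This gives a formula for the value of an \emph{arbitrary} forest (Lemma~\ref{lem:formula}), and a short induction finishes the proof. We need no normal form for multisets of paths, no reduction to guarded forests, and no guarded languages or profiles.

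\item The first-order case is deduced from the temporal one. Wreath products preserve aperiodicity, and this suffices to eliminate an existential quantifier (Lemma~\ref{lem:exists}). Neither games nor a composition theorem for logical types is used.

\item A single algebra of affine maps shows that path counting is recognized in the appropriate base, for all four infinite bases (Lemma~\ref{lem:count}).
\end{enumerate}

\noindent{\it Plan of the paper.} Sections~\ref{sec:forests}--\ref{sec:algebras} define forests, the logics and the algebras. Section~\ref{sec:main} states the main theorem and reduces it to facts about the bases and about first-order logic. These are proved in Sections~\ref{sec:path} and~\ref{sec:fo}, respectively.

\smallskip
Several ideas are taken from earlier work. The induction on $vV$, and the plan of cutting each path and collecting the pieces, come from~\cite{bsw}. What changes is the place of the cut, which we define by an additive congruence instead of Green's relation $\mathcal R$, and the calculation modulo that congruence. The easy arguments for EF, CTL and distributive algebras are those of~\cite{bsw}, as is the correspondence between nesting and wreath products; for versions of the latter see \'Esik~\cite{esik}, Gelle and Iv\'an~\cite{gi}, and Boja\'nczyk and Michalewski~\cite{bm}. Decomposing a tree along the path to a quantified node is the method of Hafer and Thomas~\cite{ht} and of~\cite{mr}. The latter paper also covers infinite trees, which we do not need. Treating a quantifier algebraically, by marking a position, is standard for words (Straubing~\cite{str94}) and was extended to ranked trees by \'Esik and Weil~\cite{ew}.

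\section{Forests and Paths}\label{sec:forests}

All alphabets are finite. The set $H_A$ of \emph{forests} over $A$ is generated from the empty forest $0$ by two operations. The sum $s+t$ places two forests side by side, and the \emph{tree} $as$ has a root labeled $a\in A$ above the forest $s$. A \emph{forest language} is a subset of $H_A$.

Let $x$ be a node of a forest $t$. Its \emph{subforest} $t_x$ consists of the proper descendants of $x$. Its \emph{path} $\pi(x)\in A^+$ is the word of labels read from a root down to $x$, both ends included. For a word language $L$ and $k\ge1$, let $\#_L(t)$ be the number of nodes of $t$ whose path is in $L$, and put
\[
\E^kL=\{t\in H_A:\#_L(t)\ge k\},\qquad \E L=\E^1L .
\]

Suppose that $K\subseteq A^+$ is \emph{prefix-free}, meaning that no word of $K$ is a proper prefix of another. We write $t/K$ for the sum, from left to right, of the subforests $t_x$ with $\pi(x)\in K$. Then
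\begin{equation}\label{eq:quotient}
\#_L(t/K)=\#_{KL}(t)\qquad\text{for all }L\subseteq A^+ .
\end{equation}
Indeed, the nodes of $t/K$ are the nodes of $t$ that have a proper ancestor $x$ with $\pi(x)\in K$. This ancestor is unique, and passing to $t/K$ erases the prefix $\pi(x)$ from the path.

\section{Logics for Forests}\label{sec:logics}

\subsection{First-order logic}
In the logic $\FO$, variables range over the nodes of a forest. The atomic formulas are $Q_ax$, which says that $x$ has label $a$, and $x\prec y$, which says that $x$ is an ancestor of $y$, possibly equal to it. Equality is expressed by $x\prec y\wedge y\prec x$.

First-order logic on words is defined in the same way, with the order on positions. A finite monoid is \emph{aperiodic} if, for some $n$, all its elements satisfy $m^n=m^{n+1}$. We use the following classical result.

\begin{thm}[\cite{sch,mp}]\label{thm:words}
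For $L\subseteq A^*$ the following are equivalent: $L$ is first-order definable; $L$ is recognized by a morphism into a finite aperiodic monoid; $L$ can be built from finite languages by boolean operations and concatenation.
\end{thm}

\subsection{Temporal logics}
Each temporal logic is specified by its \emph{basic languages}, which are listed in Figure~\ref{fig:basic}.

\begin{figure}[ht]
\centering
\begin{tabular}{l|l}
Logic & Basic languages over an alphabet $B$\\ \hline
EF & $\E(B^*C)$, with $C\subseteq B$\\
CTL & $\E(D^*C)$, with $C,D\subseteq B$\\
$\CTLs$ & $\E L$, with $L$ first-order definable\\
PDL & $\E L$, with $L$ regular\\
counting $\CTLs$ & $\E^kL$, with $k\ge1$ and $L$ first-order definable\\
graded PDL & $\E^kL$, with $k\ge1$ and $L$ regular
\end{tabular}
\caption{Basic languages}\label{fig:basic}
\end{figure}

Formulas over $A$ are of two kinds, defined by mutual recursion.
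\begin{itemize}
\item A \emph{tree formula} is a boolean combination of letters of $A$ and forest formulas. The tree $as$ satisfies the letter $a$ and no other letter. It satisfies a forest formula when $s$ does.
\item A \emph{forest formula} is a boolean combination, possibly constant, of \emph{operator formulas} $N(\phi_b)_{b\in B}$. Here $N$ is a basic language over $B$, and $(\phi_b)_{b\in B}$ is an \emph{unambiguous} family of tree formulas: every tree satisfies exactly one of them. To evaluate an operator formula in a forest, relabel each node by the index $b$ of the formula satisfied by the tree rooted there, and test membership in $N$.
\end{itemize}
A language is \emph{definable} in the logic if some forest formula defines it.

Up to notation, these are the logics of~\cite[Section~3.2]{bsw}. There, unambiguity is enforced syntactically, by conjoining each formula with the negations of its predecessors and adding a formula for the remaining case. Applied to an unambiguous family, this only adds an index that never occurs. The operator formulas of EF and CTL are the familiar $\mathsf{EF}\phi$ and $\E\,\psi\,\mathsf U\,\phi$, with $\phi=\bigvee_{b\in C}\phi_b$ and $\psi=\bigvee_{b\in D}\phi_b$.

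Counting $\CTLs$ is included because of the next theorem, which we prove in Section~\ref{sec:fo}.

\begin{thm}\label{thm:fo}
The logics $\FO$ and counting $\CTLs$ define the same forest languages.
\end{thm}

\section{Forest Algebras}\label{sec:algebras}

\subsection{Algebras and recognition}
A \emph{forest algebra} $(H,V)$ consists of a monoid $(H,+,0)$ and a monoid $V$ of maps $H\to H$ under composition, which contains the translations $g\mapsto h+g$ and $g\mapsto g+h$ for all $h\in H$. All our algebras are finite. The elements of $V$ are called \emph{contexts}, and the algebra is \emph{aperiodic} if $V$ is. We write $h+v$ for the context $g\mapsto h+vg$, and $n\cdot h$ for the sum of $n$ copies of $h$.

Any choice of a context $[a]\in V$ for each $a\in A$ determines a \emph{homomorphism} $\alpha\colon H_A\to H$ by
\[
\alpha(0)=0,\qquad \alpha(s+t)=\alpha(s)+\alpha(t),\qquad \alpha(as)=[a]\alpha(s).
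\]
We call $\alpha(t)$ the \emph{value} of $t$. The languages $\alpha^{-1}(F)$ with $F\subseteq H$ are \emph{recognized} by $\alpha$, and by $(H,V)$. For a word $w=a_1\cdots a_n$ we put $[w]=[a_1]\cdots[a_n]\in V$.

\subsection{Wreath product}
The \emph{wreath product} $(G,W)\circ(H,V)$ has the direct product $G\times H$ as its first component. Its contexts are the pairs $(u,f)\in W\times V^G$, acting by
\[
(u,f)(g,h)=(ug,\,f(g)h).
\]
These maps are closed under composition and include the translations. The wreath product is associative. We bracket iterated products to the left, and take the one-element algebra as the empty product.

Given a homomorphism $\alpha\colon H_A\to G$, let $t^\alpha$ be the forest over $A\times G$ obtained from $t$ by adding $\alpha(t_x)$ to the label of each node $x$. The homomorphisms into $(G,W)\circ(H,V)$ are exactly the maps
\begin{equation}\label{eq:seq}
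t\mapsto\bigl(\alpha(t),\beta(t^\alpha)\bigr),
\end{equation}
where $\alpha$ is a homomorphism into $(G,W)$ and $\beta$ is a homomorphism, over $A\times G$, into $(H,V)$. Indeed, choosing a context $(u_a,f_a)$ for each letter $a$ is the same as choosing $u_a$ for $\alpha$ and the contexts $f_a(g)$ for $\beta$. The formula then follows by induction on $t$, because $(as)^\alpha=(a,\alpha(s))\,s^\alpha$.

\emph{A wreath product of aperiodic algebras is aperiodic.} To see this, let $n$ witness aperiodicity of both factors, and apply $(u,f)$ repeatedly to $(g,h)$. After $n$ steps the first coordinate stays at $u^ng$. From then on the second coordinate is acted on by the single context $f(u^ng)$, so it is constant after $n$ more steps.

\section{The Characterization Theorem}\label{sec:main}

For a class $\algs$ of forest algebras, $\TL\algs$ denotes the class of languages recognized by iterated wreath products of members of $\algs$.

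\begin{thm}[Boja\'nczyk, Straubing and Walukiewicz]\label{thm:main}
For each logic in Figure~\ref{fig:bases}, the definable forest languages are exactly those in $\TL\algs$, where $\algs$ is the base listed next to the logic.
\end{thm}

\begin{figure}[ht]
\centering
\begin{tabular}{l|l}
Logic & Base\\ \hline
EF & $\mathcal U_1$\\
CTL & $\mathcal U_2$\\
$\CTLs$ & aperiodic distributive algebras\\
PDL & distributive algebras\\
$\FO$ & aperiodic path algebras\\
graded PDL & path algebras
\end{tabular}
\caption{Bases of the six logics}\label{fig:bases}
\end{figure}

The algebras are as follows. Both $\mathcal U_1$ and $\mathcal U_2$ have $H=\{0,\infty\}$, with $\infty$ absorbing. The contexts of $\mathcal U_1$ are the identity and the constant $\infty$, and $\mathcal U_2$ also has the constant $0$.

An algebra is \emph{distributive} if $H$ is commutative and $v(g+h)=vg+vh$ for all $v\in V$ and $g,h\in H$. It is a \emph{path algebra} if $H$ is commutative and aperiodic, and all $g,h\in H$ satisfy
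\begin{align}
ug+uh&=u(g+h)+u0 &&\text{for all }u\in V,\label{eq:P1}\\
e(g+h)&=e(g+eh) &&\text{for all idempotent }e\in V.\label{eq:P2}
\end{align}
The next two results, which are Theorems~5.3 and~5.4 of~\cite{bsw}, say what these algebras recognize. We prove them in Section~\ref{sec:path}.

\begin{thm}\label{thm:dist}
Distributive algebras recognize exactly the boolean combinations of basic languages of PDL. The same holds for aperiodic distributive algebras and $\CTLs$.
\end{thm}

\begin{thm}\label{thm:path}
Path algebras recognize exactly the boolean combinations of basic languages of graded PDL. The same holds for aperiodic path algebras and counting $\CTLs$.
\end{thm}

The passage from a base to its wreath products is the same for all the temporal logics.

\begin{prop}\label{prop:nest}
Fix a logic from Figure~\ref{fig:basic}. Suppose that the algebras in $\algs$ recognize all its basic languages, and recognize only boolean combinations of basic languages. Then the logic defines exactly the languages in $\TL\algs$.
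\end{prop}

\begin{proof}
Take a forest formula, and list its operator subformulas $\theta_1,\dots,\theta_n$ so that each comes after its own subformulas. We add one factor from $\algs$ for each of them. Suppose that $\alpha\colon H_A\to G$ recognizes the languages defined by $\theta_1,\dots,\theta_{i-1}$, and let $\theta_i=N(\phi_b)_{b\in B}$. Each $\phi_b$ is a boolean combination of letters and earlier $\theta_j$. Hence there is a map $\lambda\colon A\times G\to B$ such that every tree $as$ satisfies $\phi_{\lambda(a,\alpha(s))}$. Take a homomorphism into a member of $\algs$ that recognizes $N$, and let $\beta$ assign to $(a,g)$ the context that it assigns to $\lambda(a,g)$. Then~\eqref{eq:seq} recognizes the languages defined by $\theta_1,\dots,\theta_i$. The last homomorphism obtained recognizes the language of the given formula.

For the converse we use induction on the number of factors, the empty product being trivial. Consider a homomorphism~\eqref{eq:seq} with $(H,V)\in\algs$. By induction, each $\alpha^{-1}(g)$ is defined by a forest formula $\psi_g$. The family $(a\wedge\psi_g)_{(a,g)\in A\times G}$ is unambiguous, and it relabels $t$ into $t^\alpha$. Each $\beta^{-1}(h)$ is a boolean combination of basic languages. Applying these to the family gives a formula for $\beta(t^\alpha)=h$. Together with the $\psi_g$, these formulas define all the languages recognized by~\eqref{eq:seq}.
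\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A homomorphism $\alpha$ into $\mathcal U_2$ is given by two disjoint sets of letters: the set $C$ sent to the constant $\infty$, and the set $D$ sent to the identity. By induction on forests, $\alpha^{-1}(\infty)=\E(D^*C)$. Disjointness is no restriction, since $\E(D^*C)=\E((D\setminus C)^*C)$. The homomorphisms into $\mathcal U_1$ are those with $D=A\setminus C$, and then the language is $\E(A^*C)$. So Proposition~\ref{prop:nest} applies to EF and CTL.

By Theorems~\ref{thm:dist} and~\ref{thm:path}, it also applies to the other four temporal logics. In particular,
\begin{equation}\label{eq:counting}
\text{counting $\CTLs$ defines exactly the languages in }\TL{\text{aperiodic path algebras}}.
\end{equation}
Only the row for $\FO$ remains, and it follows from~\eqref{eq:counting} and Theorem~\ref{thm:fo}.
\end{proof}

\section{Distributive Algebras and Path Algebras}\label{sec:path}

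\subsection{Counting paths}
The following lemma gives one inclusion in each of Theorems~\ref{thm:dist} and~\ref{thm:path}.

\begin{lem}\label{lem:count}
Let $L_1,\dots,L_r$ be regular word languages and let $k\ge1$. A single homomorphism into a path algebra recognizes all the languages $\E^jL_i$ with $j\le k$. The algebra can be taken distributive if $k=1$, aperiodic if all the $L_i$ are first-order definable, and both if both conditions hold.
\end{lem}

\begin{proof}
Let $\eta\colon A^*\to M$ be a morphism into a finite monoid that recognizes all the $L_i$. In the first-order case, take $M$ aperiodic. Let $H$ be the monoid of multisets over $M$, with multiplicities truncated at $k$. It is commutative and aperiodic, and $M$ acts on it additively by left multiplication. Let $V$ be the monoid of \emph{affine} maps $h\mapsto c+mh$, with $c\in H$ and $m\in M$. Assign to the letter $a$ the map $h\mapsto\{\eta(a)\}+\eta(a)h$. The value of a forest is then the truncated multiset of the elements $\eta(\pi(x))$, which determines membership in each $\E^jL_i$.

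Let $u$ be the map $h\mapsto c+mh$. Both sides of~\eqref{eq:P1} equal $c+c+mg+mh$. If $u$ is idempotent, then
\[
u(g+uh)=mg+u(uh)=mg+uh=u(g+h),
\]
which is~\eqref{eq:P2}. If $k=1$, then $c+c=c$, so $u$ distributes over sums. Finally, suppose that $m^n=m^{n+1}$. For $j\ge n+k$, the sum
\[
u^jh=c+mc+\dots+m^{j-1}c+m^jh
\]
contains at least $k$ copies of $m^nc$, so $u^{j+1}=u^j$.
\end{proof}

\subsection{Distributive algebras}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
Let $\alpha$ be a homomorphism into a distributive algebra $(H,V)$. Applying the translation by $h$ to $0+0$ gives $h=h+h$, so $H$ is idempotent. Induction on $t$, using $\alpha(as)=[a]0+[a]\alpha(s)$, gives
\[
\alpha(t)=\sum_{x\text{ a node of }t}[\pi(x)]\,0 .
\]
Thus $\alpha(t)$ depends only on which of the languages $\E\{w:[w]=u\}$, for $u\in V$, contain $t$. The word languages here are regular, and they are first-order definable if $V$ is aperiodic. The other inclusion is Lemma~\ref{lem:count}.
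\end{proof}

\subsection{Path algebras}
Fix a homomorphism $\alpha$ into a path algebra $(H,V)$, and fix $k\ge1$ such that $k\cdot h=(k+1)\cdot h$ for all $h\in H$. For $v\in V$, define
\[
g\equiv_v h\qquad\text{if}\qquad v(f+g)=v(f+h)\ \text{ for all }f\in H .
\]
This is a congruence of the commutative monoid $H$, and $g\equiv_v h$ implies $vg=vh$. Moreover,
\begin{equation}\label{eq:summand}
g+h\equiv_v0\quad\text{implies}\quad g\equiv_v0,
\end{equation}
because then $g\equiv_v g+k\cdot(g+h)=k\cdot(g+h)\equiv_v0$.

Call a context $u$ \emph{$v$-light} if $u0\equiv_v0$, and \emph{$v$-heavy} otherwise. Identity~\eqref{eq:P1} says that a $v$-light context is additive modulo $\equiv_v$: for all $n\ge0$,
\begin{equation}\label{eq:additive}
u(g_1+\dots+g_n)\equiv_v ug_1+\dots+ug_n .
\end{equation}
A $v$-heavy context makes progress in another way, whatever is placed next to it.

\begin{lem}\label{lem:heavy}
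If $u$ is $v$-heavy, then $v(h+u)V\subsetneq vV$ for every $h\in H$.
\end{lem}

\begin{proof}
The inclusion is clear. If it is an equality, then $v=v(h+u)z$ for some $z\in V$. Let $e$ be the idempotent power of $(h+u)z$. Then $ve=v$, and $e0=h+ug$ for some $g\in H$. By~\eqref{eq:P2}, every $f\in H$ satisfies
\[
v(f+e0)=ve(f+e0)=ve(f+0)=vf .
\]
So $h+ug\equiv_v0$, and~\eqref{eq:summand} gives $ug\equiv_v0$. By~\eqref{eq:P1}, $u(g+g)+u0=ug+ug\equiv_v0$. Using~\eqref{eq:summand} again we get $u0\equiv_v0$, so $u$ is $v$-light.
\end{proof}

We cut each path at the first point where it becomes heavy. For a $v$-heavy context $u$, let
\[
K_{v,u}=\{w\in A^+:\ [w]=u,\text{ and $[w']$ is $v$-light for every proper prefix $w'$ of $w$}\}.
\]
This language is prefix-free. The condition on the empty prefix always holds, since the identity is $v$-light.

\begin{lem}\label{lem:formula}
Let $v\in V$, let $t$ be any forest, and put $n_u=\#_{K_{v,u}}(t)$. Then
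\begin{equation}\label{eq:formula}
v\alpha(t)=v\Bigl(\sum_u\bigl(u\,\alpha(t/K_{v,u})+(n_u-1)\cdot u0\bigr)\Bigr),
\end{equation}
where the sum ranges over the $v$-heavy contexts $u$ with $n_u\ge1$.
\end{lem}

\begin{proof}
For a node $x$, put $\langle x\rangle=[\pi(x)]\,\alpha(t_x)$. The value $\alpha(t)$ is the sum of $\langle x\rangle$ over the roots $x$. If $[\pi(x)]$ is $v$-light, then by~\eqref{eq:additive} the term $\langle x\rangle$ is $\equiv_v$-equivalent to the sum of $\langle y\rangle$ over the children $y$ of $x$. This includes the empty sum when $x$ is a leaf. Make such replacements for as long as possible. The nodes that remain are those whose path lies in some $K_{v,u}$, so
\[
\alpha(t)\equiv_v\sum_u\ \sum_{\pi(x)\in K_{v,u}}u\,\alpha(t_x).
\]
It remains to collect each nonempty inner sum. For this, iterate~\eqref{eq:P1} to get
\[
ug_1+\dots+ug_n=u(g_1+\dots+g_n)+(n-1)\cdot u0 .\qedhere
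\]
\end{proof}

Let $\mathcal K$ be the finite set of all the languages $K_{v,u}$. Write $s\sim_nt$ if, for every product $L=K_1\cdots K_j$ with $1\le j\le n$ and $K_1,\dots,K_j\in\mathcal K$, the numbers $\#_L(s)$ and $\#_L(t)$ are equal or both exceed $k$.

\begin{prop}\label{prop:induction}
If $s\sim_nt$ and $|vV|\le n$, then $v\alpha(s)=v\alpha(t)$.
\end{prop}

\begin{proof}
We use induction on $n$. The case $n=0$ is vacuous, so let $n\ge1$, and write~\eqref{eq:formula} for $s$ and for $t$. Since $s\sim_1t$, the two sums range over the same contexts $u$, and have the same terms $(n_u-1)\cdot u0$.

Now change $\alpha(s/K_{v,u})$ to $\alpha(t/K_{v,u})$, for one $u$ at a time. Each change takes place in a context $v'=v(h+u)$, where $h$ is the current sum of the other terms. Lemma~\ref{lem:heavy} gives $|v'V|\le n-1$, and~\eqref{eq:quotient} gives $s/K_{v,u}\sim_{n-1}t/K_{v,u}$. By the induction hypothesis, the change does not affect the value.
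\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Apply Proposition~\ref{prop:induction} with $v$ the identity and $n=|V|$. It shows that every language recognized by $\alpha$ is a union of $\sim_n$-classes. Such a union is a boolean combination of the languages $\E^jL$, where $j\le k+1$ and $L$ is a product of at most $n$ members of $\mathcal K$. Further,
\[
K_{v,u}=\{w:[w]=u\}\ \setminus\ \{w:[w]\text{ is $v$-heavy}\}\,A^+ .
\]
Hence these products are regular. If $V$ is aperiodic, they are first-order definable by Theorem~\ref{thm:words}. The other inclusion is Lemma~\ref{lem:count}.
\end{proof}

\begin{rem}\label{rem:converse}
The statement in~\cite[Theorem~5.4]{bsw} also contains a converse for algebras: if $(H,V)$ recognizes only boolean combinations of basic languages of graded PDL, then it is a path algebra, and in the case of counting $\CTLs$ it is also aperiodic.

To see this, take $A=V$ and $[v]=v$, so that $\alpha$ maps onto $H$. By Lemma~\ref{lem:count}, a single homomorphism $\beta$ into a path algebra, aperiodic in the second case, recognizes all the sets $\alpha^{-1}(h)$. So $\alpha=\rho\beta$ for a surjective monoid morphism $\rho\colon\beta(H_A)\to H$. If $v'$ is the context that $\beta$ assigns to the letter $v$, then $\rho(v'g)=v\rho(g)$ on $\beta(H_A)$. Commutativity, aperiodicity of either monoid, and~\eqref{eq:P1} therefore pass to $(H,V)$. So does~\eqref{eq:P2}, on replacing $e'$ by its idempotent power.
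\end{rem}

\section{First-Order Logic}\label{sec:fo}

It remains to prove Theorem~\ref{thm:fo}. We may use~\eqref{eq:counting}, whose proof did not involve that theorem.

Let $\dot A=\{\dot a:a\in A\}$ be a disjoint copy of $A$. For $t\in H_A$ and a node $x$, let $(t,x)$ be the forest over $A\cup\dot A$ obtained by putting a dot on the label of $x$.

\begin{lem}\label{lem:exists}
If a language $N$ over $A\cup\dot A$ is definable in counting $\CTLs$, then so is
\[
\exists N=\{t\in H_A:(t,x)\in N\text{ for some node }x\}.
\]
\end{lem}

\begin{proof}
By~\eqref{eq:counting}, $N=\alpha^{-1}(F)$ for a homomorphism $\alpha$ into an iterated wreath product $(H,V)$ of aperiodic path algebras. Then $H$ is commutative and aperiodic, being a direct product of such monoids, and $V$ is aperiodic by Section~\ref{sec:algebras}. Fix $k$ with $k\cdot h=(k+1)\cdot h$ for all $h\in H$. We shall relabel $t$ so that $\alpha((t,x))$ can be read off the path of $x$.

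The \emph{census} of a forest $s\in H_A$ is the map $c\colon H\to\{0,\dots,k+1\}$ that gives, for each $h$, the number of trees of value $h$ in the sum $s$, truncated at $k+1$. Put $\sigma(c)=\sum_h c(h)\cdot h$, and let $c-h$ be $c$ with its entry at $h$ lowered by one, if that entry is positive. Then $s$ has value $\sigma(c)$. Deleting from $s$ one tree of value $h$ leaves a forest of value $\sigma(c-h)$; this is the reason for counting up to $k+1$.

The census is definable. Indeed, the restriction of $\alpha$ to $H_A$ is again a homomorphism into $(H,V)$. By~\eqref{eq:counting}, the forests over $A$ of value $g$ are defined by a formula $\psi_g$. The trees of value $h$ are then defined by the disjunction of the $a\wedge\psi_g$ with $[a]g=h$. Counting paths of length one over this family gives, for each $c$, a forest formula $\gamma_c$ saying that the census is $c$.

Relabel $t$ by the unambiguous family $\Phi=(a\wedge\gamma_c)_{(a,c)}$. Let $(a_1,c_1)\cdots(a_n,c_n)$ be the new path of a node $x$, and let $c_0$ be the census of $t$. The tree rooted at the $i$-th node of this path has value $[a_i]\sigma(c_i)$. Regarding the roots of $t$ as siblings, the trees rooted at the siblings of that node add up to
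\[
r_i=\sigma\bigl(c_{i-1}-[a_i]\sigma(c_i)\bigr).
\]
None of those trees contains $x$. Since $H$ is commutative,
\begin{equation}\label{eq:marked}
\alpha((t,x))=\bigl(r_1+[a_1]\bigr)\cdots\bigl(r_{n-1}+[a_{n-1}]\bigr)\bigl(r_n+[\dot a_n]\bigr)\,\sigma(c_n).
\end{equation}

For fixed $c_0$, the right side makes sense for every nonempty word of pairs $(a_i,c_i)$. Let $L_{c_0}$ be the set of words for which it lies in $F$. This set is first-order definable. The $i$-th factor depends only on the letters at $i-1$ and $i$, and on whether $i$ is first or last, so first-order formulas in $i$ tell which element of $V$ it is. As $V$ is aperiodic, Theorem~\ref{thm:words} provides first-order sentences over the alphabet $V$ that tell the product of a word. Substituting the former formulas into these sentences determines the product in~\eqref{eq:marked}, and $\sigma(c_n)$ is read from the last letter.

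Thus $\exists N$ is defined by $\bigvee_c\bigl(\gamma_c\wedge(\E L_c)(\Phi)\bigr)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Encode a forest together with an assignment of nodes to a finite set $X$ of variables as a forest over $A\times2^X$, in which each node carries the variables assigned to it. We show by induction that, for every first-order formula with free variables in $X$, some counting $\CTLs$ formula agrees with it on all encodings.

The formula $Q_ax$ says that some path ends in a letter with label $a$ that carries $x$. The formula $x\prec y$ says that some path ends in a letter carrying $y$ and contains a letter carrying $x$. Both have the form $\E L$ with $L$ first-order definable. Boolean operations are immediate. For $\exists x\,\phi$, rename $x$ so that $x\notin X$. Regard the letters of $A\times2^{X\cup\{x\}}$ that carry $x$ as dotted copies of those that do not, and apply Lemma~\ref{lem:exists}. Taking $X=\emptyset$ gives one inclusion.

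For the other, we translate forest formulas into sentences, and tree formulas into formulas with one free variable $x$. A letter $a$ becomes $Q_ax$. A forest formula used as a tree formula becomes its sentence, with quantifiers restricted to the proper descendants of $x$. For $(\E^kL)(\phi_b)_{b\in B}$, take a sentence defining $L$ and restrict its quantifiers to the ancestors of a node $y$. Read its order as the ancestor order, and replace each letter predicate $b$ by the translation of $\phi_b$. Then assert that $k$ distinct nodes $y$ satisfy the result.
\end{proof}

\section{Conclusion}

The proof gives explicit bounds for path algebras. The value of a forest is determined by counting paths, up to $k+1$, in products of at most $|V|$ languages taken from a list of at most $|V|^2$. The proof also uses identity~\eqref{eq:P2} only once, with $h=0$. By Remark~\ref{rem:converse}, that identity can therefore be replaced by $e(g+e0)=eg$ in the definition of a path algebra.

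Nothing here decides whether a given language is recognized by an iterated wreath product of algebras from one of the bases. For PDL, a partial result in that direction is given in~\cite{hks}.

\end{document}
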